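\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tA}{\widetilde A}

\begin{document}

\title[Flatness of deformed Coxeter group algebras]
{An elementary proof of the flatness theorem for deformed Coxeter group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Etingof and Rains
\cite{ER1}. Let $W$ be a Coxeter group with generators $s_i$, and let
$W_+$ be its even subgroup. Retain the relations $s_i^2=1$, but replace
each relation $(s_is_j)^{m_{ij}}=1$ by a polynomial equation of degree
$m_{ij}$ for $s_is_j$ with indeterminate roots. The result is an algebra
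$A$ whose even part $A_+$ deforms $\C[W_+]$. The theorem says that this
deformation is flat exactly when all parabolic subgroups of rank $3$ in
$W$ are infinite, and that in this case reduced words give a basis of $A$.

The hard part is the sufficiency of the condition. In \cite{ER1} the
regular representation of $W_+$ is viewed as a constructible sheaf on an
orbifold quotient of a contractible cell complex, and then as a module
over a quiver algebra. That algebra is shown to deform flatly, and the
module is deformed using the vanishing of ${\rm Ext}^2$. The sequel
\cite{ER2} treats the more general problem of finding the flat parameter
values for an arbitrary $W$; it follows a similar plan, with sheaves on
posets. In rank $3$ there is also a proof by Cherednik algebras and the
KZ functor \cite{E}, and the affine cases are treated in \cite{EOR}.
The lecture notes \cite[Section 7]{EM} refer to \cite{ER1} for the
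general case.

We construct the regular representation of $A$ directly, by induction on
length, over the ring of parameters itself. The hypothesis on $W$ means
that no element has more than two descents. Because of this, each value
of a generator on a basis vector is prescribed by exactly one equation,
so there is no compatibility to check. These equations impose the
relations of $A$ only on the vectors indexed by minimal coset
representatives, but that turns out to be enough. No topology, homological
algebra or deformation theory is needed. The only input is the
decomposition of $W$ into parabolic cosets and the characterization of
longest elements; even the solution of the word problem is not used.

Building a representation on the expected basis is a classical method.
It is the usual way to prove the PBW theorem \cite[\S 17.4]{H1} and to
construct Iwahori--Hecke algebras \cite[\S\S 7.1--7.3]{H2}. For symmetric
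groups, Elias \cite{El} has a diamond lemma which reduces such basis
theorems to ambiguities of rank at most $3$. The fact about descents that
we use also underlies the contractibility of the complex in \cite{ER1}
(see \cite{D}). From \cite{ER1} we borrow two ideas: rewriting the
polynomial relation as a deformed braid relation, and proving necessity
by taking determinants. The latter appears here in the form of Schur's
transfer argument for a central extension; compare
\cite[Section 3]{ER2}. What appears to be new is the recursion of
Subsection \ref{constr} and the verification that follows it. No result
of \cite{ER1} or \cite{ER2} is assumed.

\section{The algebras $A$ and $A_+$}

\subsection{Descents in Coxeter groups}

Fix a Coxeter matrix $M=(m_{ij})$ over a finite set $I$, so that
$m_{ij}=m_{ji}\in\{2,3,\dots,\infty\}$ for $i\ne j$. Let $W$ be its
Coxeter group, $\ell$ the length function, and $W_+$ the subgroup of
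elements of even length. For $x\in W$ and $K\subset I$ put
\begin{gather*}
D(x)=\{i\in I:\ \ell(s_ix)<\ell(x)\},\\
W_K=\langle s_i:\ i\in K\rangle,\qquad
Y_K=\{y\in W:\ D(y)\cap K=\emptyset\}.
\end{gather*}
The elements of $D(x)$ are the (left) descents of $x$. We write $[ij]_n$
for the alternating word $s_is_js_i\cdots$ with $n$ letters.

We use the following textbook facts
\cite[Propositions 2.3.1, 2.4.1, 2.4.4]{BB}.

\begin{itemize}
\item[(C1)] $W_K$ is the Coxeter group of the submatrix of $M$ indexed by
$K$, and its length function is the restriction of $\ell$. Every element
of $W$ is uniquely a product $uy$ with $u\in W_K$, $y\in Y_K$, and
$\ell(uy)=\ell(u)+\ell(y)$.
\item[(C2)] An element $u\in W_K$ has $D(u)=K$ if and only if $W_K$ is
finite and $u$ is its longest element $w_K$.
\end{itemize}

The dihedral group $W_{\{i,j\}}$ is finite when $m=m_{ij}<\infty$, and
then $[ij]_m$ and $[ji]_m$ are reduced words for its longest element
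$w_{ij}$.

\begin{lemma}\label{desc}
One has $K\subset D(z)$ if and only if $W_K$ is finite and $z=w_Ky$ with
$y\in Y_K$. In particular, if $W_K$ is infinite for all $K$ with $|K|=3$,
then every element of $W$ has at most two descents.
\end{lemma}

\begin{proof}
Write $z=uy$ as in (C1). Since lengths add, $D(z)\cap K=D(u)$.
Now apply (C2).
\end{proof}

\subsection{The deformed relations}

Let $R$ be the commutative $\C$-algebra generated by elements $t_{ijk}$,
for $m_{ij}<\infty$ and $k\in\Z/m_{ij}\Z$, subject to
$t_{ijk}t_{ji,-k}=1$. It has an involution $r\mapsto\bar r$ given by
$\bar t_{ijk}=t_{jik}$. Let $\tA$ be the $\C$-algebra generated by $R$
and elements $s_i$, $i\in I$, with relations
$$
s_i^2=1,\qquad s_ir=\bar rs_i\quad(r\in R).
$$
For $m_{ij}<\infty$ put
$$
P_{ij}(X)=\prod_{k\in\Z/m_{ij}\Z}(X-t_{ijk}),\qquad
\rho_{ij}=P_{ij}(s_is_j)\in\tA .
$$
Note that $P_{ij}(0)$ is a unit of $R$. The algebra $A$ of \cite{ER1} is
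the quotient of $\tA$ by the two-sided ideal generated by all $\rho_{ij}$.

\begin{lemma}\label{rel}
Let $m=m_{ij}<\infty$. The following identities hold in $\tA$.

{\rm (i)} $s_i\rho_{ij}s_i=s_j\rho_{ij}s_j=\rho_{ji}
=P_{ij}(0)^{-1}(s_js_i)^m\rho_{ij}$.

{\rm (ii)} $\rho_{ij}\,[ji]_m=[ij]_m-B_{ij}$, where $B_{ij}$ is the sum of
$-P_{ij}(0)[ji]_m$ and a left $R$-linear combination of alternating words
with at most $m-2$ letters.
\end{lemma}

\begin{proof}
(i) Conjugation by $s_i$ or $s_j$ turns $s_is_j$ into $s_js_i$, and the
coefficients of $P_{ij}$ into those of $P_{ji}$. The last equality holds
because
$$
P_{ji}(X^{-1})=\prod_k(X^{-1}-t_{ijk}^{-1})=P_{ij}(0)^{-1}X^{-m}P_{ij}(X).
$$

(ii) The product $(s_is_j)^k[ji]_m$ equals $[ji]_{m-2k}$ if $2k\le m$,
and $[ij]_{2k-m}$ if $2k\ge m$. Apply this to each term of $\rho_{ij}$.
\end{proof}

\subsection{The even part}\label{even}

The algebra $A$ is graded by the parity of words. In \cite{ER1}, $A_+$ is
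defined as the $R$-algebra with generators $a_{ij}$, $i\ne j$, and
relations
\begin{equation}\label{aij}
a_{ij}a_{ji}=1,\qquad a_{ij}a_{jp}a_{pi}=1\quad(i,j,p\text{ distinct}),
\end{equation}
together with $P_{ij}(a_{ij})=0$ for $m_{ij}<\infty$.

\begin{lemma}\label{ev}
The map $a_{ij}\mapsto s_is_j$ identifies $A_+$ with the even part of $A$.
\end{lemma}

\begin{proof}
Let $G=\langle s_i\mid s_i^2=1\rangle$ and fix $0\in I$. The even
subgroup $G_+$ is free on the elements $s_0s_i$, $i\ne0$. The group
defined by \eqref{aij} is generated by the $a_{0i}$, so it maps
isomorphically onto $G_+$. The even part of $\tA$ is $R[G_+]$. The even
part of the ideal defining $A$ is spanned over $R$ by the $g\rho_{ij}h$
with $g,h\in G$ of equal parity. If $g,h$ are odd, then
$g\rho_{ij}h=(gs_i)\rho_{ji}(s_ih)$. So this even part is the ideal of
$R[G_+]$ generated by the $\rho_{ij}$.
\end{proof}

In the same way one obtains the familiar presentation of $W_+$, by
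\eqref{aij} and the relations $a_{ij}^{m_{ij}}=1$ for $m_{ij}<\infty$.
Let $J\subset R$ be the maximal ideal generated by the elements
$t_{ijk}-e^{2\pi{\rm i}k/m_{ij}}$. Since $P_{ij}\equiv X^{m_{ij}}-1$
modulo $J$, we have $A_+/JA_+=\C[W_+]$.

\section{Flatness}

\subsection{Statement of the theorem}

Let $\hat R$ and $\hat A_+$ be the $J$-adic completions of $R$ and $A_+$.
Thus $\hat R$ is the ring of power series in the parameters
$\tau_{ijk}=-\tau_{ji,-k}$, where
$t_{ijk}=e^{2\pi{\rm i}k/m_{ij}}e^{\tau_{ijk}}$.

\begin{definition}[\cite{ER1}]
The matrix $M$ is \emph{flat} if $\hat A_+$ is a topologically free
$\hat R$-module, i.e., is isomorphic to $E[[\tau]]$ for a vector space $E$.
\end{definition}

Choose a reduced word for each $x\in W$, in any way, and let $T_x\in A$
be the product of its letters.

\begin{theorem}[\cite{ER1}]\label{main}
The following conditions are equivalent.

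{\rm (i)} $M$ is flat.

{\rm (ii)} $W_K$ is infinite for every $3$-element subset $K\subset I$.

{\rm (iii)} The $T_x$, $x\in W$, are a basis of $A$ as a left $R$-module.

{\rm (iv)} $A_+$ is a free $R$-module.
\end{theorem}

If (iii) holds, then by Lemma \ref{ev} the $T_x$ with $x\in W_+$ are a
basis of $A_+$, which gives (iv). Completing a free module gives a
topologically free one, so (iv) implies (i). We prove that (i) implies
(ii) in Subsection \ref{nec}, and that (ii) implies (iii) in
Subsections \ref{constr}--\ref{basis}.

\subsection{Necessity of the rank $3$ condition}\label{nec}

Suppose that $M$ is flat and that $W_{\{1,2,3\}}$ is finite. Put
$m=m_{12}$ and $\Lambda=\C[\varepsilon]/(\varepsilon^2)$. Define a
homomorphism $R/J^2\to\Lambda$ by
$$
t_{12k}\mapsto e^{2\pi{\rm i}k/m}(1+\varepsilon),\qquad
t_{21k}\mapsto e^{2\pi{\rm i}k/m}(1-\varepsilon),
$$
and $t_{ijk}\mapsto e^{2\pi{\rm i}k/m_{ij}}$ for all other pairs $i,j$.
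By flatness, $A_+/J^2A_+$ is a nonzero free $R/J^2$-module, so
$C=\Lambda\otimes_RA_+$ is a nonzero free $\Lambda$-module. Hence the
central element $c=1+m\varepsilon$ has infinite order in $C^\times$.
In $C$ we have
$$
a_{12}^{m}=c,\qquad a_{23}^{m_{23}}=a_{31}^{m_{31}}=1,\qquad
a_{12}a_{23}a_{31}=1.
$$

Let $\Gamma\subset C^\times$ be the group generated by
$a_{12},a_{23},a_{31}$, and let $Z=\langle c\rangle$. Then $\Gamma/Z$ is
a quotient of the even subgroup of $W_{\{1,2,3\}}$, so it has finite
order $d$. Thus $\Z[\Gamma]$ is free of rank $d$ over the commutative
ring $\Z[Z]$, and the determinant of left multiplication is a
homomorphism $\delta:\Gamma\to\Z[Z]^\times$. Since $\delta(a_{23})$ and
$\delta(a_{31})$ have finite order, so does $\delta(a_{12})$. But
$\delta(a_{12})^m=\delta(c)=c^d$ has infinite order, a contradiction.

\subsection{Construction of the regular representation}\label{constr}

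Assume (ii) from now on, and fix a total order on $I$. Let $V$ be the
free $R$-module with basis $e_x$, $x\in W$, and let $V_n$ be the span of
the $e_x$ with $\ell(x)\le n$ (so $V_{-1}=0$). Write
$$
v\sim x\quad\text{if}\quad v\in R^\times e_x+V_{\ell(x)-1}.
$$
Any family of vectors $v_x\sim x$, $x\in W$, is a basis of $V$, by
triangularity.

We are going to define additive operators $S_i$ on $V$ which are
semilinear, $S_i(rv)=\bar rS_iv$, and satisfy
\begin{equation}\label{tri}
S_ie_x\in V_{\ell(x)+1},\qquad\text{and}\qquad
S_ie_x\sim s_ix\ \text{ if }\ i\notin D(x).
\end{equation}
Words and their left $R$-linear combinations will act on $V$ by letting
$s_i$ act as $S_i$. As far as the operators have been defined,
\eqref{tri} gives $S_iV_n\subset V_{n+1}$, and also $S_iv\sim s_ix$
whenever $v\sim x$ and $i\notin D(x)$. Iterating, for a word $w$ we get
\begin{equation}\label{word}
we_y\sim wy\quad\text{if $w$ has exactly $\ell(wy)-\ell(y)$ letters.}
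\end{equation}

The vectors $S_ie_x$ are defined by induction on $n=\ell(x)$, and for
fixed $n$ by induction on $i$. So when we reach the pair $(x,i)$, all the
operators are known on $V_{n-1}$, and the $S_j$ with $j<i$ are known on
$V_n$. Using these values only, we will specify two vectors $v\sim x$ and
$v'\in V_{n+1}$, with $v'\sim s_ix$ if $i\notin D(x)$, and we will require
$$
S_iv=v'.
$$
If $v=re_x+v_0$ with $r\in R^\times$ and $v_0\in V_{n-1}$, this amounts to
setting $S_ie_x=\bar r^{-1}(v'-S_iv_0)$. Then \eqref{tri} holds, because
$S_iv_0\in V_n$.

Put $z=s_ix$. Either $i\in D(x)$ or $i\in D(z)$, and $|D(z)|\le2$ by
Lemma \ref{desc}. So exactly one of the following cases occurs.

\begin{itemize}
\item[(a)] $i\in D(x)$. Take $v=S_ie_z$ and $v'=e_z$.
\item[(b)] $i$ is the least element of $D(z)$. Take $v=e_x$ and $v'=e_z$.
\item[(c)] $D(z)=\{j,i\}$ with $j<i$. By Lemma \ref{desc},
$m=m_{ij}<\infty$ and $z=w_{ij}y$ for a unique $y\in Y_{\{i,j\}}$. Take
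$v=[ji]_{m-1}e_y$ and $v'=B_{ij}e_y$.
\end{itemize}

In cases (a) and (b) these vectors have the required form by \eqref{tri}.
In case (c) we have $\ell(y)=n+1-m$. Words with at most $m-1$ letters can
therefore already be applied to $e_y$, and \eqref{word} gives $v\sim x$
and $[ij]_{m-1}e_y\sim s_jz$. The latter vector lies in $V_n$ and $j<i$,
so $[ji]_me_y=S_j[ij]_{m-1}e_y$ is already defined too, and
$[ji]_me_y\sim z$. The shorter words in $B_{ij}$ send $e_y$ into
$V_{n-1}$. Since $P_{ij}(0)$ is a unit, $v'\sim z$. This completes the
construction.

\subsection{Verification of the relations}

\begin{lemma}\label{gen}
Let $K\subset I$. If an $R$-submodule $U\subset V$ is stable under $S_i$
for all $i\in K$ and contains $e_y$ for all $y\in Y_K$, then $U=V$.
\end{lemma}

\begin{proof}
Write $x\in W$ as $uy$ according to (C1). Applying a reduced word for $u$
to $e_y$, we get a vector $v_x\in U$ with $v_x\sim x$, by \eqref{word}.
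These vectors are a basis of $V$.
\end{proof}

\begin{lemma}\label{mod}
The operators $S_i$ make $V$ an $A$-module.
\end{lemma}

\begin{proof}
The kernel of $S_i^2-1$ is an $S_i$-stable submodule. It contains $e_y$
for $y\in Y_{\{i\}}$, by rule (a) for the pair $(s_iy,i)$. So $S_i^2=1$
by Lemma \ref{gen}, and $V$ is an $\tA$-module.

Now let $j<i$ and $m=m_{ij}<\infty$. The kernel $U$ of $\rho_{ij}$ in $V$
is an $R$-submodule, and it is stable under $S_i$ and $S_j$ by
Lemma \ref{rel}(i). Let $y\in Y_{\{i,j\}}$ and $z=w_{ij}y$. By
Lemma \ref{desc}, $D(z)=\{j,i\}$. So rule (c) was applied to the pair
$(s_iz,i)$, and it says that
$$
[ij]_me_y=B_{ij}e_y.
$$
By Lemma \ref{rel}(ii) this means that $[ji]_me_y\in U$. As $S_i$ and
$S_j$ are involutions preserving $U$, we get $e_y\in U$. Hence $U=V$ by
Lemma \ref{gen}. Thus $\rho_{ij}$ acts by zero, and so does $\rho_{ji}$,
by Lemma \ref{rel}(i).
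\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{basis}

Consider the map $\pi:A\to V$, $\pi(a)=ae_1$. By \eqref{word},
$\pi(T_x)\sim x$, so the $\pi(T_x)$ are a basis of $V$. It remains to show
that $\pi$ is injective.

Define an $R$-linear map $\phi:V\to A$ by
$$
\phi(e_1)=1,\qquad
\phi(e_z)=s_i\phi(e_{s_iz})\quad\text{for }z\ne1,\ i=\min D(z).
$$
We check that $\phi(S_ie_x)=s_i\phi(e_x)$, taking the pairs $(x,i)$ in
the order of the construction. The maps $\phi S_i$ and $s_i\phi$ are
semilinear and, by induction, agree on $V_{\ell(x)-1}$. So it suffices to
show that $\phi(v')=s_i\phi(v)$ for the vectors $v,v'$ attached to
$(x,i)$. In case (b) this is the definition of $\phi$. In cases (a) and
(c) the vectors $v,v'$ were computed from earlier values of the
operators, so by induction the equation reads
$$
\phi(e_z)=s_i^2\phi(e_z)\qquad\text{and}\qquad
B_{ij}\phi(e_y)=[ij]_m\phi(e_y),
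$$
respectively. Both hold in $A$, the second by Lemma \ref{rel}(ii).

Thus $\phi$ is a map of $A$-modules, and $\phi(\pi(a))=a\phi(e_1)=a$.
This proves (iii), and with it the theorem. \qed

\medskip

{\bf Remark.} The proof that (ii) implies (iii) inverts nothing except
units of $R$ built from the $P_{ij}(0)$. It therefore works without
change with $\Z$ in place of $\C$, which is the setting of \cite{ER2}.

\subsection{Application to polygonal Fuchsian groups}

Let $r\ge3$ and $m_1,\dots,m_r\in\{2,3,\dots,\infty\}$. The Hecke algebra
$\mathcal H$ of the corresponding polygonal group \cite{E} is generated,
over the ring of Laurent polynomials in variables $t_{jk}$, by invertible
elements $c_1,\dots,c_r$ with relations
$$
c_1\cdots c_r=1,\qquad
\prod_{k=1}^{m_j}(c_j-t_{jk})=0\quad(m_j<\infty).
$$
As in \cite{ER1}, the theorem has the following consequence.

\begin{corollary}
$\mathcal H$ is free over its ring of parameters if and only if
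$\sum_j(1-1/m_j)\ge2$.
\end{corollary}

\begin{proof}
Let $I=\Z/r\Z$ and $m_{j,j+1}=m_j$, with the remaining entries of $M$
infinite. Then $c_j\mapsto a_{j,j+1}$ identifies $\mathcal H$ with $A_+$.
If $r\ge4$, the inequality always holds, and so does condition (ii), since
any three indices include a pair with $m_{ij}=\infty$. If $r=3$, the
inequality is the usual criterion for a triangle group to be infinite.
\end{proof}

\end{document}
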